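\documentclass[11pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{Counting edges in graphs with bounded local connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph has \emph{maximal local connectivity~$k$} if no two of its vertices are joined by more than $k$ internally disjoint paths. In 1962, Bollob\'as and Erd\H{o}s conjectured that such a graph on $n$ vertices has at most $(k+1)(n-1)/2$ edges. This was disproved in the 1970s, leaving the maximum number of edges per vertex between $k/2+O(1)$ and $k$. We prove that this maximum is $(4-2\sqrt3+o(1))k$ as $k\to\infty$. As a consequence, we find the asymptotic edge density that forces a subdivision of $K_{2,t}$.
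\end{abstract}

\section{Introduction}

This paper is about the number of edges a graph can have when no two of its vertices are joined by many disjoint paths. If ``disjoint'' is read as ``edge-disjoint'', then the answer is classical.

\begin{theorem}[Mader~\cite{MaderEdge}]\label{mader}
If no two vertices of an $n$-vertex graph $G$ are joined by more than $k$ edge-disjoint paths, then $G$ has at most $(k+1)(n-1)/2$ edges.
\end{theorem}

\noindent
Equality holds for every connected graph whose blocks are copies of $K_{k+1}$.

Our subject is the corresponding problem for vertex-disjoint paths. For distinct vertices $x$ and $y$, let $\kappa(x,y)$ be the largest number of internally disjoint $xy$-paths. As in~\cite{ABHMT}, a graph has \emph{maximal local connectivity~$k$} if $\kappa(x,y)\le k$ for all distinct $x$ and $y$. We study two quantities:
\begin{itemize}
\item $f_k(n)$, the largest number of edges in an $n$-vertex graph with maximal local connectivity~$k$, and
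\item $\rho_k=\lim_{n\to\infty}f_k(n)/n$.
\end{itemize}
Taking disjoint unions shows that $f_k$ is superadditive, so the limit exists and equals $\sup_n f_k(n)/n$.

Let us recall what is known; an account of the problem can be found in~\cite{BollobasBook}. Bollob\'as and Erd\H{o}s~\cite{BE} conjectured that $f_k(n)=(k+1)(n-1)/2$ whenever $k$ divides $n-1$. B\'artfai~\cite{Bartfai} had settled the case $k=2$, and Bollob\'as~\cite{Bollobas66} proved the case $k=3$. The conjecture was then refuted by Leonard~\cite{Leonard} for $k=4$, and by Mader~\cite{MaderEdge} for $k\ge5$. S{\o}rensen and Thomassen~\cite{ST} showed that $\rho_4=8/3$. For large $k$, the best bounds of which we are aware are
\[
\frac{k^2+k-2}{2k-1}\le\rho_k\le k .
\]
The lower bound is from~\cite{ST}, and exceeds the conjectured value by less than $1/4$. The upper bound holds because, by another theorem of Mader~\cite{MaderDegree}, every graph with maximal local connectivity~$k$ has a vertex of degree at most $k$.

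These bounds differ by a factor of about two. Our main result determines the constant, which turns out to be neither $1/2$ nor $1$. Throughout, we write
\[
\gamma=4-2\sqrt3=0.5358\dotsc.
\]

\begin{theorem}\label{main}
As $k\to\infty$, we have $\rho_k=(\gamma+o(1))k$.
\end{theorem}

\noindent
Theorem~\ref{main} is immediate from the next two statements. The first shows that the conjecture of Bollob\'as and Erd\H{o}s fails even in its leading term. The second places no restriction on $n$.

\begin{proposition}\label{lower}
For all $k\ge6$ and all $n$, we have $f_k(n)\ge\gamma k\,(n-(k+1)^2)$.
\end{proposition}

\begin{theorem}\label{upper}
For every $\delta>0$ there exists $k_0$ such that $f_k(n)\le(\gamma+\delta)kn$ for all $k\ge k_0$ and all $n$.
\end{theorem}

\noindent
For example, when $k$ is large, every graph with average degree at least $1.072k$ has two vertices joined by $k+1$ internally disjoint paths, and $1.072$ cannot be replaced by $1.071$.

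A graph with no subdivision of $K_{2,t}$ has maximal local connectivity~$t$, and a graph with maximal local connectivity~$t-1$ has no subdivision of $K_{2,t}$. So we also obtain the following.

\begin{corollary}
The supremum of $|E(G)|/|V(G)|$ over all graphs $G$ containing no subdivision of $K_{2,t}$ is $(\gamma+o(1))t$ as $t\to\infty$.
\end{corollary}

\noindent
For graphs with no $K_{2,t}$ minor, the corresponding value is $(t+1)/2$, as shown by Chudnovsky, Reed and Seymour~\cite{CRS}.

The proof of Theorem~\ref{upper} starts from an idea that Aboulker, Brettell, Havet, Marx and Trotignon~\cite{ABHMT} used to prove a Brooks-type theorem for local edge-connectivity. They observe that, of any two vertices, one lies on the smaller side of a small cut. By intersecting these smaller sides, they isolate a vertex of large degree. Intersection does not serve this purpose for vertex cuts, because vertices of large degree can lie in one another's cuts, as they do in our construction. However, the initial observation can be strengthened: after passing to a subgraph, the smaller side has only $O(k)$ vertices. We apply this to pairs of vertices whose neighbourhoods look alike in a chosen region. This shows that almost every vertex of large degree owes its excess to a bounded number of sets with small neighbourhoods, and a discharging argument makes these sets pay for the excess.

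Our result is asymptotic in $k$, and does not give the exact value of $\rho_k$ for any $k\ge5$. The error term that comes from the proof also decays very slowly. This leaves the following problem.

\begin{question}
Is $\rho_k=\gamma k+O(1)$?
\end{question}

Section~\ref{secprelim} contains notation and two elementary lemmas. Proposition~\ref{lower} is proved in Section~\ref{secdense}. In Section~\ref{seclocal} we reduce Theorem~\ref{upper} to graphs whose cuts have a small side, and in Section~\ref{secbags} we describe the vertices of large degree in these graphs. The discharging argument, and the proof of Theorem~\ref{upper}, are in Section~\ref{secupper}.

\section{Preliminaries}\label{secprelim}

Graphs are finite and simple. We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$. For $S\subseteq V(G)$, let $N(S)$ be the set of vertices outside $S$ with a neighbour in $S$, and let $N[S]=S\cup N(S)$. Note that $S'\subseteq S$ implies $N[S']\subseteq N[S]$.

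Given a positive integer $k$, we say that a set $B$ \emph{cuts $x$ off from $y$} if
\[
x\in B,\qquad y\notin B,\qquad |N(B)|\le k,\qquad\text{and}\qquad N(y)\cap B\subseteq\{x\}.
\]
Let $x$ and $y$ be distinct vertices of a graph with maximal local connectivity~$k$. By Menger's theorem, there is a partition $(X,Z,Y)$ of the vertex set, with $x\in X$ and $y\in Y$, such that no edge other than $xy$ joins $X$ to $Y$. Here $|Z|\le k$, and $|Z|\le k-1$ if $xy$ is an edge. Thus $X$ cuts $x$ off from $y$, and $Y$ cuts $y$ off from $x$.

For a vertex $x$ and a non-empty set $U$ of vertices, let $q_x(U)=|N(x)\cap U|/|U|$. Distinct vertices $x$ and $y$ are \emph{$\alpha$-similar on $U$} if
\[
|q_x(U)-q_y(U)|\le\alpha
\qquad\text{and}\qquad
|N(x)\cap N(y)\cap U|\ge\bigl(q_x(U)q_y(U)-\alpha\bigr)|U| .
\]

\begin{lemma}\label{ramsey}
For every $\alpha>0$ and every integer $s\ge0$, there is an integer $m$ with the following property. Given at most $s$ non-empty sets of vertices in a graph, any $m$ vertices include two that are $\alpha$-similar on each of these sets.
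\end{lemma}

\begin{proof}
Let $m$ be large. By the pigeonhole principle, we may pass to a large set of vertices in which every pair satisfies the first condition on every given set. Suppose that each pair fails the second condition on some given set, and colour the pair with such a set. By Ramsey's theorem, there are $l>1+1/\alpha$ vertices all of whose pairs have the same colour $U$.

Choose $u\in U$ uniformly at random, and for each of the $l$ vertices consider the indicator of the event that it is adjacent to $u$. These indicators have variances at most $1$ and pairwise covariances less than $-\alpha$. So their sum has variance at most $l-l(l-1)\alpha<0$, which is impossible.
\end{proof}

The constant $\gamma$ enters the upper bound through the next inequality. Let
\[
\eta=2\gamma-1=7-4\sqrt3=0.0717\dotsc,
\]
so that $(1+\eta)^2=16\eta$. For $0<c<1$ and $g\ge0$, define
\[
R(c,g)=\min\left\{\frac{\eta(1-c)}{c},\ \frac{g(1-c)}{c},\ \frac{\eta g}{c^2}\right\}.
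\]

\begin{lemma}\label{numerical}
Let $c_0,\dotsc,c_D$ and $g_0,\dotsc,g_D$ be positive reals such that $g_i\le g_0$ for each $i$, and $g_0+\sum_{i=0}^Dc_i\le1$. Then
\[
\sum_{i=1}^Dg_i\le\eta+\sum_{i=0}^DR(c_i,g_i).
\]
\end{lemma}

\begin{proof}
It suffices to show that, whenever $0<g\le g_0$ and $0<c\le1-g_0$,
\begin{equation}\label{oneterm}
g-R(c,g)\le(g_0+\eta)\,p,\qquad\text{where } p=\frac{c}{1-g_0}.
\end{equation}
Indeed, summing \eqref{oneterm} over the pairs $(c_i,g_i)$ gives $\sum_{i=0}^D(g_i-R(c_i,g_i))\le g_0+\eta$. We check the three terms in the definition of $R$ in turn.

For the first term, we have
\[
c\,(g_0+\eta)(1-p)=(g_0+\eta)(1-g_0)\cdot p(1-p)\le\frac{(1+\eta)^2}{4}\cdot\frac14=\eta .
\]
Hence $g-\eta(1-c)/c\le g_0+\eta-\eta/c\le(g_0+\eta)p$.

For the second term, $2c-1\le c^2$ gives $g-g(1-c)/c\le gc\le(g_0+\eta)p$.

For the third term, we use $c^2-\frac32c^3\le\frac{16}{243}<\eta$ and $\frac32g_0(1-g_0)-g_0\le\frac1{24}<\eta$. These give
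\[
g-\frac{\eta g}{c^2}\le\frac32gc\le\frac32g_0(1-g_0)p\le(g_0+\eta)p.\qedhere
\]
\end{proof}

\section{Dense graphs with maximal local connectivity~$k$}\label{secdense}

In this section we prove Proposition~\ref{lower}. The earlier counterexamples~\cite{Leonard,MaderEdge,ST} are made by gluing dense pieces together along a few vertices. Here each piece shares a constant fraction of its vertices with other pieces, although any two pieces share just one vertex.

Let $a$ and $b$ be positive integers. The graph $G_{a,b}$ consists of disjoint cliques $Q_0,\dotsc,Q_a$, each with $b$ vertices, and one further vertex $x_{ij}=x_{ji}$ for each pair $\{i,j\}\subseteq\{0,\dotsc,a\}$. We call $x_{ij}$ a \emph{link}; its neighbourhood is $Q_i\cup Q_j$. There are no other edges.

\begin{lemma}\label{construction}
The graph $G_{a,b}$ has maximal local connectivity~$a+b-1$.
\end{lemma}

\begin{proof}
A vertex in one of the cliques has degree $a+b-1$, so we need only consider two distinct links $x=x_{ij}$ and $y$. By symmetry, we may assume that $j$ is not an index of $y$. The neighbourhood of $Q_j\cup\{x\}$ consists of $Q_i$ and the $a-1$ links $x_{jl}$ with $l\notin\{i,j\}$. This set has $a+b-1$ vertices, does not contain $y$, and separates $x$ from $y$.
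\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Let $m=k+1\ge7$, let $a$ be the integer nearest to $(2-\sqrt3)m$, and let $b=m-a$. By Lemma~\ref{construction}, $G_{a,b}$ has maximal local connectivity~$k$. It has $(a+1)(2m-a)/2\le m^2$ vertices and $(a+1)(m-a)(m+a-1)/2$ edges. Therefore
\[
\frac{e(G_{a,b})}{|G_{a,b}|}
\ge\frac{m^2-a^2}{2m-a}-\frac12
=\gamma m-\frac{\bigl(a-(2-\sqrt3)m\bigr)^2}{2m-a}-\frac12
\ge\gamma k+\gamma-\frac1{28}-\frac12\ge\gamma k .
\]
Now take as many disjoint copies of $G_{a,b}$ as fit on $n$ vertices, and leave the remaining vertices isolated.
\end{proof}

\section{Graphs whose cuts have a small side}\label{seclocal}

We now turn to Theorem~\ref{upper}. For the rest of the paper, fix $0<\eps\le1/100$, and set
\[
M=\frac{17}{\eps^2},\qquad
K=\left\lceil\frac{2M^3}{\eps^2}\right\rceil,\qquad
\sigma=\frac{\eps}{K},\qquad
\alpha=\frac{\eps^2}{K^2},\qquad
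\theta=\frac{\eps^2}{MK^3}.
\]
We assume that $k$ is sufficiently large in terms of $\eps$. A quantity is \emph{bounded} if it is at most a constant depending only on $\eps$.

A set $S$ of vertices is \emph{small} if $|N[S]|\le Mk$. A graph is \emph{local} if, of any two distinct vertices, one is cut off from the other by a small set. We first show that little density is lost by passing to a local subgraph. The proof is Mader's minimal subgraph argument~\cite{MaderSubgraph}, with a sublinear correction term in the spirit of Koml\'os and Szemer\'edi~\cite{KS}.

\begin{lemma}\label{reduction}
Let $1/2\le\beta\le1$, and let $G_0$ be a graph with maximal local connectivity~$k$ and $e(G_0)>\beta k|G_0|$. Then $G_0$ has a local induced subgraph $G$ with $|G|\ge k$ and $e(G)>(\beta-\eps)k|G|$.
\end{lemma}

\begin{proof}
Let $\psi(s)=\beta ks-\eps k^{3/2}\sqrt s$. Since $G_0$ has average degree more than $k$, it has at least $k$ vertices. So we can choose an induced subgraph $G$, with $n=|G|$ as small as possible, such that $n\ge k$ and $e(G)>\psi(n)$. Note that $\psi(n)\ge(\beta-\eps)kn$.

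Let $x$ and $y$ be distinct vertices of $G$, and let $(X,Z,Y)$ be the partition of $V(G)$ described in Section~\ref{secprelim}. By symmetry, assume that $a=|X|\le|Y|$. We claim that $a\le16k/\eps^2$, which implies that $X$ is small.

We may assume that $a\ge k$. By the choice of $G$, applied to $G[X\cup Z]$ and $G[Y\cup Z]$,
\[
\psi(n)<e(G)\le\psi(a+|Z|)+\psi(n-a)+1 .
\]
Rearranging gives
\[
\eps k^{3/2}\bigl(\sqrt{a}+\sqrt{n-a}-\sqrt n\bigr)\le\beta k|Z|+1\le2k^2 .
\]
As $n-a\ge a$, we have $\sqrt n-\sqrt{n-a}=a/(\sqrt n+\sqrt{n-a})\le\sqrt a/2$. Hence $\sqrt a\le4\sqrt k/\eps$, as claimed.
\end{proof}

Next we cover the relevant small sets, almost entirely, by a single family of disjoint sets. The leftover set $W$ plays the role of the ``avoiding set'' in the sparse decomposition of Hladk\'y et al.~\cite{HKPSSS}, though we do not use their theorem.

\begin{lemma}\label{parts}
Let $G$ be a local graph with $n\ge k$ vertices. Then $G$ has an induced subgraph $H$ whose vertex set is partitioned into a set $W$ and at most $n/(\eps k)$ further sets, called \emph{parts}, such that the following hold, with neighbourhoods taken in $H$.
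\begin{enumerate}[label=\rm(\roman*)]
\item\label{p1} $e(G)\le e(H)+\frac k2(n-|H|)+2\eps kn$.
\item\label{p2} Every vertex has degree at most $Mk$. Every part $P$ satisfies $|P|\le k$ and $|N[P]|\le Mk$. Every vertex lies in $N[P]$ for at most $K$ parts $P$.
\item\label{p3} Of any two distinct vertices of $H$, one is cut off from the other by a set $B$ that meets at most $K$ parts and satisfies $|B\cap W|\le\eps k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P'_1,\dotsc,P'_r$ be a maximal family of disjoint small sets of $G$, each of size $\lceil\eps k\rceil$. Then $r\le n/(\eps k)$. Subsets of small sets are small, so every small set of $G$ has at most $\eps k$ vertices outside $P'_1\cup\dotsb\cup P'_r$.

As $G$ is local, at most one vertex lies in no small set, so at most one vertex has degree more than $Mk$. Delete this vertex, if it exists. Since $\sum_j|N_G[P'_j]|\le Mn/\eps$, at most $\eps n/M$ vertices lie in more than $M^2/\eps^2$ of the sets $N_G[P'_j]$; delete these too. So far we have lost at most $n+\eps kn\le2\eps kn$ edges. Now delete vertices of degree less than $k/2$, one at a time, for as long as possible, and call the resulting graph $H$. The parts are the non-empty sets $P'_j\cap V(H)$, and $W$ consists of the remaining vertices of $H$. Then \ref{p1} and \ref{p2} hold.

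For \ref{p3}, take two vertices of $H$, and name them $x$ and $y$ so that a small set $B'$ cuts $x$ off from $y$ in $G$. Then $B=B'\cap V(H)$ cuts $x$ off from $y$ in $H$, and $|B\cap W|\le\eps k$. If a part $P$ meets $B$, then $|N_H[P]\cap N_H[B]|\ge k/2$, because $H$ has minimum degree at least $k/2$. On the other hand,
\[
\sum_P|N_H[P]\cap N_H[B]|\le Mk\cdot M^2/\eps^2 .
\]
So $B$ meets at most $2M^3/\eps^2\le K$ parts.
\end{proof}

\section{Vertices of large degree in local graphs}\label{secbags}

In this section and the next, $G$ is a local graph with $n\ge k$ vertices, and $H$, $W$ and the parts are as in Lemma~\ref{parts}. All neighbourhoods are taken in $H$. We write
\[
V=V(H),\qquad L=V\sm W,\qquad h=(1+2\eps)k .
\]

Distinct parts $P$ and $P'$ are \emph{close} if $|N[P]\cap N[P']|\ge\theta k$. Let $\Gamma$ be the graph whose vertices are the parts, with close parts adjacent. By Lemma~\ref{parts}\ref{p2}, $\Gamma$ has maximum degree at most $KM/\theta$. A \emph{patch} is a set of at most $K$ parts that is empty or induces a connected subgraph of $\Gamma$. A \emph{bag} is a subset of the union of the parts in a patch. Thus every subset of a bag is a bag. Two bags $A$ and $A'$ are \emph{remote} if no part meeting $A$ is equal or close to a part meeting $A'$. It may help to think of the cliques of $G_{a,b}$ as bags, and of its links as the vertices of $W$.

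We also need a finer partition. A non-empty set $U$ is \emph{homogeneous} if
\[
|N[U']|\ge|N[U]|-\eps k\qquad\text{for every }U'\subseteq U\text{ with }|U'|\ge\alpha|U| .
\]
Start with any subset of a part that has at least $\alpha k$ vertices, and repeatedly pass to a subset violating this condition. After at most $M/\eps$ steps we reach a homogeneous set, and it has at least $\alpha^{1+M/\eps}k$ vertices. Removing such sets one by one, we partition each part into a bounded number of homogeneous sets, called \emph{clusters}, and a remainder of fewer than $\alpha k$ vertices. Since $k$ is large, $\alpha|U|\ge1$ for every cluster $U$. A cluster $U$ is \emph{thin} if $|N[U]|\le h$.

It will be convenient to count an edge into a thin cluster more heavily at its end in that cluster, and less heavily at its other end. For a vertex $x$ and a neighbour $u$ of $x$, let
\[
w_x(u)=
\begin{cases}
q_x(U) & \text{if $u$ lies in a thin cluster $U$,}\\
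1 & \text{otherwise.}
\end{cases}
\]
For $S\subseteq V$, let $w_x(S)=\sum_{u\in N(x)\cap S}w_x(u)$. The \emph{adjusted degree} of $x$ is
\[
d^*(x)=
\begin{cases}
|N[U]| & \text{if $x$ lies in a thin cluster $U$,}\\
w_x(V) & \text{otherwise.}
\end{cases}
\]
Note that $d^*(x)\le Mk$ for every $x$. The next lemma records the two ways in which adjusted degrees behave like degrees.

\begin{lemma}\label{adjusted}
The following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{a1} $2e(H)\le\sum_{x\in V}d^*(x)$.
\item\label{a2} If $S$ is a bag, then $d^*(u)\le|N[S]|+\eps k$ for all but at most $\eps\sigma k$ vertices $u\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $T$ be the union of the thin clusters. Then
\[
\sum_{x\in V}d^*(x)=2e(H-T)+\sum_{U\text{ thin}}\Bigl(\sum_{x\in N[U]\cap T}|U|+\sum_{x\in N[U]\sm T}\bigl(1+q_x(U)^2\bigr)|U|\Bigr).
\]
Since $|U|\ge|N(x)\cap U|$, the terms with $x\in T$ add up to at least $2e(H[T])$. Since $(1+q_x(U)^2)|U|\ge2|N(x)\cap U|$, the terms with $x\notin T$ add up to at least twice the number of edges between $T$ and $V\sm T$.

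(ii) If $u\in S\sm T$, then $d^*(u)\le|N(u)|\le|N[S]|$. If $u$ lies in a thin cluster $U$ with $|U\cap S|\ge\alpha|U|$, then $d^*(u)=|N[U]|\le|N[U\cap S]|+\eps k\le |N[S]|+\eps k$. The other vertices of $S$ lie in clusters $U$ with $|U\cap S|<\alpha|U|$. As $S$ meets at most $K$ parts, there are at most $\alpha Kk=\eps\sigma k$ of them.
\end{proof}

We now show that a cut between two similar vertices cannot be much smaller than the weight of their neighbourhoods, in the region where they are similar.

\begin{lemma}\label{twins}
Suppose that $B$ cuts $x$ off from $y$, and that $x$ and $y$ are $\alpha$-similar on every cluster of a part $P$. Then $|N(B)\cap P|\ge w_x(P)-4\alpha k$.
\end{lemma}

\begin{proof}
Let $Z=N(B)$ and $O=V\sm N[B]$. We have $|P|\le k$, and fewer than $\alpha k$ vertices of $P$ lie in no cluster. So it suffices to show that $|Z\cap U|\ge w_x(U)-3\alpha|U|$ for each cluster $U\subseteq P$. Note that $w_x(U)\le q_x(U)|U|$.

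If $|U\cap B|<\alpha|U|$, then the inequality holds because $N(x)\sm B\subseteq Z$.

If $|U\cap O|<\alpha|U|$, then we use $N(y)\sm O\subseteq Z\cup\{x\}$. This gives
\[
|Z\cap U|\ge q_y(U)|U|-\alpha|U|-1\ge q_x(U)|U|-3\alpha|U| .
\]

In the remaining case, each of $N[U\cap B]$ and $N[U\cap O]$ contains all but at most $\eps k$ vertices of $N[U]$. The first set lies in $B\cup Z$ and the second in $O\cup Z$, so their intersection lies in $Z$. Hence $|N[U]|\le k+2\eps k$, and $U$ is thin. Every common neighbour of $x$ and $y$ is in $Z$, so
\[
|Z\cap U|\ge\bigl(q_x(U)q_y(U)-\alpha\bigr)|U|\ge\bigl(q_x(U)^2-2\alpha\bigr)|U|=w_x(U)-2\alpha|U|.\qedhere
\]
\end{proof}

The \emph{gain} of a vertex $x$ from a bag $A$ is
\[
g_x(A)=w_x(N[A])-|N(A)| .
\]
Since $w_x(N(A))\le|N(A)|$, we always have
\begin{equation}\label{gain}
g_x(A)\le|N(x)\cap A| .
\end{equation}
The main result of this section says that, for almost every vertex, any weight beyond $h$ is accounted for by gains. Moreover, this can be done while avoiding one bag named in advance.

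\begin{proposition}\label{structure}
Suppose that a bag $A_0(x)$ is given for each $x\in V$. Then all but at most $\eps n/M$ vertices $x$ have the following property, where $A_0=A_0(x)$. There are bags $A_1,\dotsc,A_D$, with $0\le D\le K$, such that
\begin{enumerate}[label=\rm(\roman*)]
\item\label{s1} $A_0,A_1,\dotsc,A_D$ are pairwise remote,
\item\label{s2} $w_x(V)\le h+\sum_{i=1}^Dg_x(A_i)$, and
\item\label{s3} $w_x(N[A_0])+\sum_{i=1}^D|N(A_i)|\le h$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $x$, fix a patch $\mathcal C(x)$ whose union contains $A_0(x)$. For a patch $\mathcal C$, let $\mathcal C^+$ be the set of parts at distance at most $K$ from $\mathcal C$ in $\Gamma$. Call $x$ \emph{good} if there is a vertex $y$ such that
\begin{itemize}
\item $x$ and $y$ are $\alpha$-similar on every cluster of every part in $\mathcal C(x)^+$, and
\item $x$ is cut off from $y$ by a set $B$ that meets at most $K$ parts and satisfies $|B\cap W|\le\eps k$.
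\end{itemize}

First we count the vertices that are not good. As $\Gamma$ has bounded degree, the parts in $\mathcal C^+$ contain a bounded number of clusters, for each patch $\mathcal C$. If two vertices with patch $\mathcal C$ are $\alpha$-similar on all these clusters, then one of them is good, by Lemma~\ref{parts}\ref{p3}. So, by Lemma~\ref{ramsey}, a bounded number of vertices with patch $\mathcal C$ are not good. Each part lies in a bounded number of patches, and there are at most $n/(\eps k)$ parts. Hence, allowing for the empty patch, at most $C(n/(\eps k)+1)$ vertices are not good, where $C$ is bounded. This is at most $\eps n/M$, since $n\ge k$ and $k$ is large.

Now let $x$ be good, with $y$ and $B$ as above, and let $Z=N(B)$. Let $\mathcal P$ be the set of parts meeting $B$. Call a component of $\Gamma[\mathcal P]$ \emph{near} if one of its parts is equal or close to a part in $\mathcal C(x)$, and \emph{far} otherwise. Let $\mathcal C_1,\dotsc,\mathcal C_D$ be the far components, and let $A_i$ be the set of vertices of $B$ in the parts of $\mathcal C_i$. These sets are bags, and \ref{s1} holds.

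Let $Q$ be the union of the parts in the near components. There are at most $K$ such parts, and all of them belong to $\mathcal C(x)^+$. So Lemma~\ref{twins} gives
\begin{equation}\label{near}
|Z\cap Q|\ge w_x(Q)-4K\alpha k .
\end{equation}
Let $Y$ be the union of the sets $N[P]\cap N[P']$, taken over the pairs of distinct parts $P,P'\in\mathcal P\cup\mathcal C(x)$ that are not close. Then $|Y|\le2K^2\theta k$. Let
\[
F=V\sm\bigl(N[A_1]\cup\dotsb\cup N[A_D]\bigr),
\]
and consider the sets
\[
N(A_1)\sm Y,\quad\dotsc,\quad N(A_D)\sm Y,\qquad Z\cap Q,\qquad N(x)\cap(F\sm Q).
\]
They are pairwise disjoint, because parts in different components of $\Gamma[\mathcal P]$ are not close.

We claim that each of these sets is contained in $Z\cup(B\cap W)$. They all lie in $N[B]$, so it is enough to see that they avoid $B\cap L$. A vertex of $N(A_i)\cap B\cap L$ lies in a part of $\mathcal P$ outside $\mathcal C_i$, and hence lies in $Y$. Also, $B\cap L\subseteq Q\cup A_1\cup\dotsb\cup A_D$, so $F\sm Q$ avoids $B\cap L$. This proves the claim.

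The sizes of the sets therefore add up to at most $k+\eps k$. Since $w_x(F)\le w_x(Q)+|N(x)\cap(F\sm Q)|$, it follows from \eqref{near} that
\[
w_x(F)+\sum_{i=1}^D|N(A_i)|\le k+\eps k+K|Y|+4K\alpha k .
\]
By our choice of constants, $(K+1)|Y|\le4K^3\theta k\le\eps k/2$ and $4K\alpha k\le\eps k/2$. Thus
\begin{equation}\label{master}
w_x(F)+\sum_{i=1}^D|N(A_i)|\le h-|Y| .
\end{equation}
Now \ref{s2} follows from \eqref{master} because $w_x(V)\le w_x(F)+\sum_{i=1}^Dw_x(N[A_i])$. Finally, $N[A_0]\subseteq F\cup Y$, so $w_x(N[A_0])\le w_x(F)+|Y|$, and \ref{s3} follows from \eqref{master} as well.
\end{proof}

\section{The number of edges in a local graph}\label{secupper}

In this section we prove Theorem~\ref{upper}. The aim is to show that the average adjusted degree in $H$ is not much more than $(1+\eta)h$. Almost every vertex of $L$ is below this target, and we pass its surplus to the vertices of $W$.

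Give each vertex of $W$ charge $0$, and give each $u\in L$ charge
\[
(1+\eta)h+\eps k-\min\{d^*(u),h\} .
\]
The latter is at least $\eta h$. Initially all vertices are \emph{unused}. A bag $S$ is \emph{available} if $|S|\ge\sigma k$ and all its vertices are unused. Its \emph{rate} is its current total charge divided by the number of unused vertices in $N(S)$; if there are no such vertices, the rate is infinite. We repeat the following step for as long as some bag is available.

\begin{quote}
Choose an available bag $S$ of largest rate. Remove all charge from $S$, and share it equally among the unused vertices of $N(S)$, discarding it if there are none. Declare the vertices of $S$ \emph{used}.
\end{quote}

\noindent
The \emph{rate of a step} is the rate of the chosen bag. There are at most $n/(\sigma k)$ steps. The total charge never increases, the charge of an unused vertex never decreases, and no vertex of $W$ is ever used.

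\begin{lemma}\label{payment}
Let $x\in W$, and let $A$ be a bag with $g_x(A)\ge\sigma k$ and $|N(A)|<h$. Let $g=g_x(A)/h$ and $c=|N(A)|/h$. Then some step uses a vertex of $N(x)\cap A$, and in the first such step $x$ receives at least $(1-\eps)^2R(c,g)h$.
\end{lemma}

\begin{proof}
Let $X=N(x)\cap A$. By \eqref{gain}, $|X|\ge gh\ge\sigma k$. In particular $x\in N(A)$, so $0<c<1$. At any moment, let $A^\circ$ be the set of unused vertices of $A$. Every unused vertex of $N(A^\circ)$ lies in $N(A)$. Hence, as long as no vertex of $X$ is used,
\begin{equation}\label{available}
\text{$A^\circ$ is available, and its rate is at least its total charge divided by $ch$.}
\end{equation}
So some step uses a vertex of $X$. Let $rh$ be the rate of the first such step; this is the amount that $x$ receives in it.

Let $t=(1-\eps)\eta(1-c)/c$. If $r\ge t$, we are done, so assume that $r<t$. Consider the moment just before the first step of rate less than $th$. At this moment $X\subseteq A^\circ$. Let $b=|A^\circ|/h$, and let
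\[
\mu=\eta+\min\bigl\{t,\ \max\{0,1-b-c\}\bigr\}.
\]

We claim that all but at most $\eps\sigma k$ vertices of $A^\circ$ have charge at least $\mu h$. A vertex of $A^\circ$ with a used neighbour has received at least $th$ in an earlier step, so its charge is at least $(\eta+t)h$. The other vertices of $A^\circ$ form a bag $S$ with $N[S]\subseteq A^\circ\cup N(A)$. By Lemma~\ref{adjusted}\ref{a2}, all but at most $\eps\sigma k$ of them have adjusted degree at most $(b+c)h+\eps k$, and so began with charge at least $(\eta+\max\{0,1-b-c\})h$. This proves the claim.

The exceptions make up at most an $\eps$-fraction of $A^\circ$, and at most an $\eps$-fraction of $X$. By \eqref{available}, we obtain $(1-\eps)b\mu/c<t$; that is,
\[
b\mu<\eta(1-c).
\]
As $\mu\ge\eta$, it follows that $b<1-c$, and there are two cases. If $\mu=\eta+t$, then $\mu\ge(1-\eps)\eta/c$. If $\mu=\eta+1-b-c$, then
\[
(b-\eta)(1-b-c)=b\mu-\eta(1-c)<0,
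\]
so $b<\eta$ and $\mu>1-c$. In both cases, $\mu\ge(1-\eps)\min\{\eta/c,1-c\}$.

The total charge of $X$ is at least $(1-\eps)g\mu h^2$, and remains so until the first step that uses a vertex of $X$. Applying \eqref{available} just before that step gives
\[
r\ge\frac{(1-\eps)g\mu}{c}\ge(1-\eps)^2\min\left\{\frac{\eta g}{c^2},\frac{g(1-c)}{c}\right\}\ge(1-\eps)^2R(c,g).\qedhere
\]
\end{proof}

It remains to add up the payments that a vertex of $W$ receives on account of its different bags.

\begin{proposition}\label{localbound}
Every local graph $G$ with $n\ge k$ vertices has at most $(\gamma+8\eps)kn$ edges.
\end{proposition}

\begin{proof}
For $x\in L$, let $A_0(x)=\{x\}$. For $x\in W$, let $A_0(x)$ be a bag, possibly empty, from which $x$ has the largest gain. Apply Proposition~\ref{structure}, and let $E_1$ be the set of exceptional vertices, so $|E_1|\le\eps n/M$. If $u\in L\sm E_1$, then $w_u(V)\le h$ by Proposition~\ref{structure}\ref{s3}. Together with the definition of a thin cluster, this shows that
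\begin{equation}\label{low}
d^*(u)\le h\qquad\text{for all }u\in L\sm E_1 .
\end{equation}

Run the discharging process. Let $E_2$ be the set of vertices that lie in $N[P]\cap N[P']$ for two distinct parts $P$ and $P'$ that are not close, but both meet the bag chosen in some single step. Each step accounts for at most $K^2\theta k$ such vertices, so $|E_2|\le K^2\theta n/\sigma=\eps n/M$. Let $E=E_1\cup E_2$. Then
\begin{equation}\label{exceptional}
\sum_{x\in E}d^*(x)\le2\eps kn .
\end{equation}

Let $x\in W\sm E$, and let $\pi(x)$ be its final charge. We claim that
\begin{equation}\label{high}
d^*(x)\le(1+\eta)h+\eps k+(1-\eps)^{-2}\pi(x).
\end{equation}
Take $A_0,\dotsc,A_D$ as in Proposition~\ref{structure}, and write $g_i=g_x(A_i)/h$ and $c_i=|N(A_i)|/h$. Let $I$ be the set of $i\in\{0,\dotsc,D\}$ with $g_x(A_i)\ge\sigma k$. Since $D\sigma\le\eps$, Proposition~\ref{structure}\ref{s2} gives
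\[
d^*(x)=w_x(V)\le h+\eps k+h\sum_{i\in I\sm\{0\}}g_i .
\]
So we may assume that $I\ne\emptyset$. By the choice of $A_0$, we have $g_i\le g_0$ for every $i$, and hence $0\in I$. Since $w_x(N[A_0])=(g_0+c_0)h$, Proposition~\ref{structure}\ref{s3} gives $g_0+\sum_{i\in I}c_i\le1$. Also $c_i>0$ for $i\in I$, as $x\in N(A_i)$ by \eqref{gain}. Thus, by Lemma~\ref{numerical},
\[
\sum_{i\in I\sm\{0\}}g_i\le\eta+\sum_{i\in I}R(c_i,g_i).
\]
The bags $A_i$ are pairwise remote and $x\notin E_2$, so no step uses vertices from two of the sets $N(x)\cap A_i$. Hence the payments provided by Lemma~\ref{payment}, for $i\in I$, are made in different steps, and
\[
\pi(x)\ge(1-\eps)^2h\sum_{i\in I}R(c_i,g_i).
\]
The last three displayed inequalities prove \eqref{high}.

Let $\Pi$ be the total initial charge. Then $\sum_{x\in W}\pi(x)\le\Pi\le2kn$, and, by \eqref{low},
\[
\sum_{u\in L\sm E}d^*(u)\le\bigl((1+\eta)h+\eps k\bigr)|L|-\Pi .
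\]
Since $(1-\eps)^{-2}\le1+3\eps$, summing \eqref{high} gives
\[
\sum_{x\in W\sm E}d^*(x)\le\bigl((1+\eta)h+\eps k\bigr)|W|+\Pi+6\eps kn .
\]
We add these two inequalities to \eqref{exceptional}, and apply Lemma~\ref{adjusted}\ref{a1}. As $1+\eta=2\gamma$ and $h=(1+2\eps)k$, we obtain
\[
2e(H)\le\bigl((1+\eta)h+\eps k\bigr)|H|+8\eps kn\le2\gamma k|H|+12\eps kn .
\]
Since $\gamma>1/2$, Lemma~\ref{parts}\ref{p1} now gives $e(G)\le(\gamma+8\eps)kn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $\eps=\min\{\delta/9,1/100\}$, and let $k$ be sufficiently large in terms of $\eps$. Suppose that some graph $G_0$ with maximal local connectivity~$k$ has more than $(\gamma+9\eps)k|G_0|$ edges. By Lemma~\ref{reduction}, it has a local induced subgraph $G$ with $|G|\ge k$ and $e(G)>(\gamma+8\eps)k|G|$. This contradicts Proposition~\ref{localbound}.
\end{proof}

\end{document}
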